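\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\EB}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\DD}{\mathbb{D}^{1,2}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the central limit theorem for the Allen--Cahn equation with supercritical random initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

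\begin{document}
\maketitle

\begin{abstract}
Piernot and Ying proved that in dimension $d\ge3$ the diffusively rescaled Allen--Cahn equation, started from a mollified white noise, converges to the heat equation started from a multiple of a white noise. We give a short proof of their theorem. It rests on the observation that, at large scales, the Malliavin derivative of the solution is that of the linear flow multiplied by one stationary field, the survival probability of a killed Brownian motion. Gaussianity then follows from an ergodic theorem, and the parameters of the limit can be read off from this field. The argument also shows that the limiting noise is only partially correlated with the initial one for every value of the coupling constant, which was previously known for small coupling.
\end{abstract}

\section{Introduction}

This note concerns the Allen--Cahn equation
\begin{equation}\label{eq:AC}
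\partial_t u=\Delta u-\lambda u^3\quad\text{on }(0,\infty)\times\R^d,\qquad u(0,\cdot)=\rho*\xi,
\end{equation}
with $d\ge 3$ and $\lambda>0$. Here $\xi$ is a white noise on $\R^d$, and $\rho\in C_c^\infty(\R^d)$ is non-negative with integral one. The rescaled field
\begin{equation}\label{eq:rescaled}
u_\eps(t,x)=\eps^{-d/2}u(\eps^{-2}t,\eps^{-1}x)
\end{equation}
solves the same equation with coupling $\lambda\eps^{d-2}$, and its initial data approximate a white noise. Although this coupling tends to zero, the data are so rough that the cubic term leaves a trace in the limit.

In the critical dimension $d=2$, with a logarithmically weak coupling, that trace is a deterministic factor in front of the linear solution. Gabriel, Rosati and Zygouras \cite{GRZ} showed this by a tree expansion. Castillo and Dunlap \cite{CD} gave a second proof, for more general equations, by applying the comparison principle to the Malliavin derivative.

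The case $d\ge3$ was settled by Piernot and Ying \cite{PY}, who found that the limit is Gaussian and, for small $\lambda$, contains new randomness. They show that the non-linearity can be switched off after a large microscopic time, prove multi-point decorrelation bounds at that time, and conclude by the method of moments. Two further arguments describe the limit: an interpolation estimate for large $\lambda$, and a Picard expansion with a lower bound on the third Wiener chaos for small $\lambda$. We know of no other proof. Here all of these steps are replaced by the study of a single bounded random variable.

\subsection{Main results}

Let $B$ be a Brownian motion with generator $\Delta$, independent of $\xi$, whose starting point $B_0$ has density $\rho$. Write $\EB$ for the average over $B$ and $\E$ for the average over $\xi$. For $t\in[0,\infty]$ and $y\in\R^d$, set
\begin{equation}\label{eq:M}
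W_t(y)=\exp\Big(-3\lambda\int_0^t u(s,y+B_s)^2\dd s\Big),\qquad M(y)=\EB[W_\infty(y)]\in[0,1].
\end{equation}
Thus $M(y)$ is the probability, given $\xi$, that $y+B$ survives forever when killed at rate $3\lambda u^2$. With $\Pi_n$ the projection onto the $n$-th Wiener chaos, define
\begin{equation}\label{eq:sigma}
m_\lambda=\E[M(0)],\qquad \sigma_\lambda^2=\sum_{n\ge0}\frac{\E[(\Pi_nM(0))^2]}{n+1}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $\lambda>0$. Then $\sigma_\lambda>0$ and, as $\eps\downarrow0$,
\[
\big(u_\eps(t),\,p_t*u_\eps(0)\big)_{t>0}\ \Longrightarrow\ \big(\sigma_\lambda\,p_t*\tilde\xi,\;p_t*\xi\big)_{t>0}
\]
in law in $C((0,\infty),\cS'(\R^d))^2$. Here $\xi,\tilde\xi$ are jointly Gaussian standard white noises with $\E[\xi(x)\tilde\xi(y)]=c_\lambda\delta(x-y)$, and $c_\lambda=m_\lambda/\sigma_\lambda$. Moreover:
\begin{enumerate}[label=(\roman*),noitemsep]
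\item\label{it:var} $\sigma_\lambda\to1$ as $\lambda\downarrow0$, and $\sigma_\lambda\to0$ as $\lambda\to\infty$;
\item\label{it:noise} $0<c_\lambda<1$ for every $\lambda>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{PY}, whose terms \emph{non-triviality of the variance} and \emph{creation of noise} we keep for \ref{it:var} and \ref{it:noise}. There, \ref{it:noise} is proved for small $\lambda$ and predicted for all $\lambda$; see \cite[Section~2.2]{PY}. The formulas for $\sigma_\lambda$ and $c_\lambda$ in terms of $M$ also appear to be new.
\end{remark}

No result of \cite{PY} is used. Besides textbook stochastic calculus and parabolic theory, we need only the basic Malliavin calculus recalled in Section~\ref{sec:malliavin} and the tightness criterion of Mitoma.

\subsection{Notations and conventions}

Let $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. We write $\|\cdot\|$ for the norm of $\cH=L^2(\R^d)$, and $\ip{\cdot}{\cdot}$ for the integral of a product. The map $\phi\mapsto\phi^\eps:=\eps^{d/2}\phi(\eps\,\cdot)$ is an isometry of $\cH$, and
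\begin{equation}\label{eq:scaling}
\ip{u_\eps(t)}{\phi}=\ip{u(\eps^{-2}t)}{\phi^\eps}.
\end{equation}

We take $\xi$ to be the identity map on $\Omega=\cS'(\R^d)$, equipped with the white noise measure. For every $\xi\in\Omega$, the function $\rho*\xi$ is smooth with polynomial growth, so $u$ is defined on all of $\Omega$ by Lemma~\ref{lem:wp}. A random field $Z$ is called \emph{stationary} if $Z(y)=Z(0)\circ\tau_y$, where $\tau_y\xi=\xi(\cdot+y)$. By uniqueness, $u(t,\cdot)$ is stationary and odd in $\xi$. Hence $M$, and $W_t$ for each fixed path $B$, are stationary too.

\section{Outline of the proof}

\subsection{The mechanism of convergence}

Add a small mass to the noise at a point $y$. To first order, the perturbation moves like the particle $y+B$ killed at rate $3\lambda u^2$. Whether this particle survives forever is decided, up to a small probability, in a microscopic time. Its position at time $\eps^{-2}t$ is, on the macroscopic scale, independent of that initial stretch. This leads to
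\begin{equation}\label{eq:factor}
D_y\ip{u_\eps(t)}{\phi}\approx M(y)\,(p_t*\phi)^\eps(y),
\end{equation}
which we prove in Lemma~\ref{lem:factor} by the Markov property and dominated convergence. The right side is a stationary field times a slowly varying function, so quadratic expressions in it self-average. By Gaussian integration by parts, this forces a Gaussian limit (Theorem~\ref{thm:clt}).

\subsection{The variance and the correlations}

Since $\Pi_0M(0)=m_\lambda$ and $0\le M\le1$, Parseval's identity gives
\begin{equation}\label{eq:sandwich}
m_\lambda^2\le\sigma_\lambda^2\le\E[M(0)^2]\le m_\lambda,
\end{equation}
and the first inequality is strict unless $M(0)$ is almost surely constant. So we need to show that $m_\lambda>0$, that $m_\lambda$ goes from $1$ to $0$ as $\lambda$ goes from $0$ to $\infty$, and that $M(0)$ is not constant. The lower bound on $m_\lambda$ comes from Jensen's inequality, and is the only place where $d\ge3$ is used. The rest comes from one remark: $M$ is essentially a lower bound for the slope of a functional of size at most $C\lambda^{-1/2}$. Such a slope is small on average for large $\lambda$, and it cannot stay above a positive constant.

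\subsection{Main tools}

The following proposition, proved in Appendix~\ref{app:det}, is all that we use about the equation. We allow $\lambda=0$ in it, in order to treat $p_t*u_\eps(0)$ at the same time as $u_\eps(t)$.

\begin{proposition}\label{prop:D}
Let $\lambda\ge0$, $t>0$ and $\phi\in\cS(\R^d)$. For every $\xi\in\Omega$,
\begin{equation}\label{eq:cdi}
\lambda\,u(t,x)^2\le\frac1{2t},\qquad x\in\R^d.
\end{equation}
The random variable $F=\ip{u(t)}{\phi}$ is centered and belongs to $\DD$, with
\begin{equation}\label{eq:D}
D_yF=\EB\big[W_t(y)\,\phi(y+B_t)\big].
\end{equation}
With this version of $DF$, we have $\|DF\|\le\|\phi\|$ and $\frac{\mathrm d}{\mathrm da}F(\xi+ah)=\ip{DF(\xi+ah)}{h}$ for all $\xi\in\Omega$, $h\in\cS(\R^d)$ and $a\in\R$.
\end{proposition}

Several ingredients are borrowed. The use of the linearized equation with its signed potential goes back to \cite{CD}. From \cite{PY} we take the Feynman--Kac and Jensen argument of Lemma~\ref{lem:lower}, the route to tightness through the criteria of Kolmogorov and Mitoma, and the idea that \ref{it:var} should follow from coming down from infinity. We use the latter in the classical pathwise form \eqref{eq:cdi}.

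Theorem~\ref{thm:clt} uses the characteristic function argument of Nualart and Ortiz-Latorre \cite{NO}, in the form given by the Malliavin--Stein method \cite{NP}. Identifying a limiting covariance by inserting a two-scale expansion into the Helffer--Sj\"ostrand formula is familiar from homogenization \cite{MO,GM}. The field $M$ is analogous to the limiting resampling cost in the central limit theorems of Penrose \cite{Pen} and McAuley \cite{McA}, and the asymptotic independence behind \eqref{eq:factor} is mixing in the sense of R\'enyi \cite{Ren}. What we add is the factorization \eqref{eq:factor} for this equation and the argument of Section~\ref{sec:nontriv}.

\section{Preliminaries}

\subsection{The Malliavin calculus setting}\label{sec:malliavin}

We refer to \cite{Nua} for the derivative $D$, its domain $\DD\subset L^2(\Omega)$, and the chain rule. The operator
\[
\cR=\sum_{n\ge0}\frac{\Pi_n}{n+1}
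\]
is a contraction of $L^2(\Omega)$. It preserves constants and expectations, commutes with the translations $\tau_y$, and satisfies $\sigma_\lambda^2=\E[M(0)\,\cR M(0)]$. It acts on $L^2(\Omega;\cH)=L^2(\R^d;L^2(\Omega))$ separately for each $y\in\R^d$. We use two standard facts.

The first is the Helffer--Sj\"ostrand covariance identity
\begin{equation}\label{eq:HS}
\Cov(F,G)=\E\ip{DG}{\cR DF},\qquad F,G\in\DD.
\end{equation}
It holds because $D$ lowers the chaos order by one and $\E\ip{DG}{DF}=n\,\E[FG]$ on the $n$-th chaos. Special cases are the Poincar\'e inequality $\Var F\le\E\|DF\|^2$ and the formula $\E[G\,\xi(h)]=\E\ip{DG}{h}$.

The second is that bounded directional derivatives are Malliavin derivatives; see \cite{ES} for a more general statement.

\begin{lemma}\label{lem:gateaux}
Let $F:\Omega\to\R$ be square integrable, and let $G:\Omega\to\cH$ be bounded and measurable. If $\frac{\mathrm d}{\mathrm da}F(\xi+ah)|_{a=0}=\ip{G(\xi)}{h}$ for all $\xi\in\Omega$ and $h\in\cS(\R^d)$, then $F\in\DD$ and $DF=G$.
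\end{lemma}

\begin{proof}
Let $(e_i)$ be the Hermite basis of $\cH$, and let $\E_n$ denote conditioning on $\xi(e_1),\dots,\xi(e_n)$. Then $\E_nF$ is a Lipschitz function of these variables, with partial derivatives $\E_n\ip{G}{e_i}$. By martingale convergence, $\E_nF\to F$ and $D\E_nF\to G$ in $L^2$, and $D$ is closed.
\end{proof}

\subsection{Estimates on the solution}

\begin{lemma}\label{lem:lower}
There is $K=K(d,\rho)<\infty$ such that $m_\lambda\ge e^{-3K\lambda}$.
\end{lemma}

\begin{proof}
The density of $B_s$ is $p_s*\rho$. If $\phi\in\cS(\R^d)$ is non-negative with integral one, then \eqref{eq:D} and the inequalities of Poincar\'e and Young give
\[
\E[\ip{u(s)}{\phi}^2]\le\|\EB[\phi(\cdot+B_s)]\|^2\le\|p_s*\rho\|^2.
\]
Letting $\phi$ tend to a Dirac mass, we obtain from Fatou's lemma
\[
\E[u(s,0)^2]\le\|p_s*\rho\|^2\le\min\big(\|\rho\|^2,(8\pi s)^{-d/2}\big).
\]
As $d\ge3$, the right side has a finite integral $K$ over $(0,\infty)$. By Jensen's inequality and stationarity, $m_\lambda\ge\exp(-3\lambda\int_0^\infty\E[u(s,0)^2]\dd s)\ge e^{-3K\lambda}$.
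\end{proof}

\begin{lemma}\label{lem:incr}
For $\lambda\ge0$, $\eps>0$, $0<s<t$ and $\phi\in\cS(\R^d)$, we have $\E[\ip{u_\eps(t)}{\phi}^2]\le\|\phi\|^2$ and
\[
\E\big[\ip{u_\eps(t)-u_\eps(s)}{\phi}^2\big]^{1/2}\le(t-s)\|\Delta\phi\|+\tfrac32\log(t/s)\,\|\phi\|.
\]
\end{lemma}

\begin{proof}
Both bounds are invariant under the scaling \eqref{eq:scaling}, so take $\eps=1$. By the Poincar\'e inequality, it is enough to bound the Malliavin derivatives. The first bound is then part of Proposition~\ref{prop:D}. For the second, \eqref{eq:D} and It\^o's formula give
\[
D_y\ip{u(t)-u(s)}{\phi}=\int_s^t\EB\Big[W_r(y)\,\big(\Delta\phi-3\lambda u(r)^2\phi\big)(y+B_r)\Big]\dd r.
\]
By \eqref{eq:cdi} and Minkowski's inequality, the norm of this function of $y$ is at most $\int_s^t(\|\Delta\phi\|+\frac3{2r}\|\phi\|)\dd r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Proof of the convergence}

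\begin{lemma}\label{lem:factor}
For $\lambda\ge0$, $t>0$ and $\phi\in\cS(\R^d)$,
\[
\lim_{\eps\downarrow0}\ \E\big\|D\ip{u_\eps(t)}{\phi}-M\,(p_t*\phi)^\eps\big\|^2=0.
\]
\end{lemma}

\begin{proof}
Put $T=\eps^{-2}t$. By \eqref{eq:scaling} and \eqref{eq:D},
\[
D_y\ip{u_\eps(t)}{\phi}=\eps^{d/2}\,\EB\big[W_T(y)\,\phi(\eps y+\eps B_T)\big].
\]
Substitute $x=\eps y$ and use stationarity for each fixed $x$. Writing $W_r=W_r(0)$, we find that the quantity in the statement equals $\E\|J_\eps\|^2$, where
\[
J_\eps(x)=\EB\big[W_T\,\phi(x+\eps B_T)\big]-\EB[W_\infty]\,(p_t*\phi)(x).
\]
Since $\|J_\eps\|\le2\|\phi\|$, it suffices to show that $\|J_\eps\|\to0$ for each fixed $\xi$.

Let $r<T$. Since $W_r\ge W_T\ge W_\infty$, replacing both $W_T$ and $W_\infty$ by $W_r$ changes $J_\eps$ by at most $2\|\phi\|\,\EB[W_r-W_\infty]$ in norm. By the Markov property at time $r$,
\[
\EB\big[W_r\,\phi(x+\eps B_T)\big]=\EB\big[W_r\,(p_{t-\eps^2r}*\phi)(x+\eps B_r)\big].
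\]
Consequently,
\[
\|J_\eps\|\le2\|\phi\|\,\EB[W_r-W_\infty]+\EB\big\|(p_{t-\eps^2r}*\phi)(\cdot+\eps B_r)-p_t*\phi\big\|.
\]
For fixed $r$, the last term vanishes as $\eps\downarrow0$, by bounded convergence and the continuity in $\cH$ of translations and of the heat semigroup. The first term does not depend on $\eps$, and it vanishes as $r\to\infty$ because $W_r\downarrow W_\infty$.
\end{proof}

\begin{proof}[Proof of the convergence in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lower} and \eqref{eq:sandwich}, we have $\sigma_\lambda>0$ and $0<c_\lambda\le1$. The pair $(\xi,\tilde\xi)$ in the statement can thus be realized by setting $\tilde\xi=c_\lambda\xi+(1-c_\lambda^2)^{1/2}\xi'$, with $\xi'$ an independent white noise.

Given finitely many $t_j>0$ and $\phi_j,\psi_j\in\cS(\R^d)$, let
\[
F_\eps=\sum_j\Big(\ip{u_\eps(t_j)}{\phi_j}+\ip{p_{t_j}*u_\eps(0)}{\psi_j}\Big),\qquad
f=\sum_jp_{t_j}*\phi_j,\qquad g=\sum_jp_{t_j}*\psi_j.
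\]
We apply Lemma~\ref{lem:factor} to the first kind of term, and its case $\lambda=0$, in which $M\equiv1$, to the second. This gives $DF_\eps-(Mf^\eps+g^\eps)\to0$ in $L^2(\Omega;\cH)$. By Theorem~\ref{thm:clt}, $F_\eps$ converges in law to a centered Gaussian with variance
\[
\sigma_\lambda^2\|f\|^2+2m_\lambda\ip{f}{g}+\|g\|^2=\Var\big(\sigma_\lambda\tilde\xi(f)+\xi(g)\big).
\]
By the Cram\'er--Wold device, the finite-dimensional distributions converge to the claimed ones.

Mitoma's criterion \cite{Mit} states that a family of continuous processes on a compact interval, with values in the dual of a nuclear Fr\'echet space, converges in law if its finite-dimensional distributions converge and its pairing with each test function is tight. On any $[a,b]\subset(0,\infty)$, Lemma~\ref{lem:incr} bounds the second moments of $\ip{u_\eps(t)}{\phi}$ by $C$ and those of its increments by $C|t-s|^2$, uniformly in $\eps$. The case $\lambda=0$ does the same for $\ip{p_t*u_\eps(0)}{\phi}$. Kolmogorov's criterion gives the required tightness. Since $[a,b]$ is arbitrary, the convergence follows.
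\end{proof}

\subsection{Proof of non-triviality and creation of noise}\label{sec:nontriv}

Fix $\delta>0$. Choose $\phi\in C_c^\infty(\R^d)$ with $0\le\phi\le1$, equal to one on a ball so large that
\[
\int\rho(y)\,\EB[1-\phi(y+B_1)]\dd y\le\delta.
\]
This choice does not depend on $\lambda$. Let $F=\ip{u(1)}{\phi}$. Since $W_\infty\le W_1\le1$, we have $W_1(y)\phi(y+B_1)\ge W_\infty(y)-(1-\phi(y+B_1))$. Proposition~\ref{prop:D} therefore gives, for every $\xi\in\Omega$,
\begin{equation}\label{eq:slope}
|F|\le\frac{\|\phi\|_{L^1}}{\sqrt{2\lambda}}\qquad\text{and}\qquad\ip{DF}{\rho}\ge\ip{M}{\rho}-\delta.
\end{equation}

\begin{proof}[Proof of \ref{it:var}]
Taking expectations in \eqref{eq:slope} and integrating by parts, we get
\[
m_\lambda-\delta\le\E\ip{DF}{\rho}=\E[F\,\xi(\rho)]\le\frac{\|\phi\|_{L^1}\|\rho\|}{\sqrt{2\lambda}}.
\]
Letting $\lambda\to\infty$ and then $\delta\downarrow0$ shows that $m_\lambda\to0$. On the other hand, $m_\lambda\to1$ as $\lambda\downarrow0$ by Lemma~\ref{lem:lower}. Both limits carry over to $\sigma_\lambda$ by \eqref{eq:sandwich}.
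\end{proof}

\begin{proof}[Proof of \ref{it:noise}]
We already know that $0<c_\lambda\le1$. Suppose that $c_\lambda=1$. Then the first inequality in \eqref{eq:sandwich} is an equality, so $M(0)=m_\lambda$ almost surely. By stationarity and Fubini's theorem, $\ip{M}{\rho}=m_\lambda$ almost surely. Taking $\delta=m_\lambda/2>0$ in \eqref{eq:slope}, we obtain $\ip{DF}{\rho}\ge m_\lambda/2$ almost surely. The shifts $\xi\mapsto\xi+b\rho$ preserve null sets by the Cameron--Martin theorem. Hence, for every $a>0$,
\[
\E[F(\xi+a\rho)-F(\xi)]=\int_0^a\E\ip{DF(\xi+b\rho)}{\rho}\dd b\ge\frac{a\,m_\lambda}2.
\]
This is impossible for large $a$, since $F$ is bounded.
\end{proof}

\appendix

\section{A central limit theorem from the first derivative}

\begin{theorem}\label{thm:clt}
Let $M$ be a bounded stationary field and let $f,g\in\cH$. Let $F_\eps\in\DD$ be centered, with $DF_\eps-(Mf^\eps+g^\eps)\to0$ in $L^2(\Omega;\cH)$. Then $F_\eps$ converges in law to a centered Gaussian with variance
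\[
v=\E[M(0)\,\cR M(0)]\,\|f\|^2+2\,\E[M(0)]\,\ip{f}{g}+\|g\|^2.
\]
\end{theorem}

\begin{proof}
We first recall the ergodic theorem in the form we need. If $Z$ is a square integrable stationary field and $k\in L^1(\R^d)$, then
\begin{equation}\label{eq:ergodic}
\int Z(x/\eps)\,k(x)\dd x\longrightarrow\E[Z(0)]\int k(x)\dd x\qquad\text{in }L^2(\Omega).
\end{equation}
Indeed, $Z(0)$ is an $L^2$ limit of functions of the noise in bounded sets, so $\Cov(Z(y),Z(0))\to0$ as $|y|\to\infty$. The variance of the left side then vanishes by dominated convergence.

Let $\Gamma_\eps=\ip{DF_\eps}{\cR DF_\eps}$ and $N(y)=\cR M(y)$. The field $N$ is stationary and square integrable, with the same mean as $M$. Since $\cR$ is a contraction and $Mf^\eps+g^\eps$ is bounded in $L^2(\Omega;\cH)$, the hypothesis gives
\[
\Gamma_\eps-\int\big(M(x/\eps)f(x)+g(x)\big)\big(N(x/\eps)f(x)+g(x)\big)\dd x\longrightarrow0\qquad\text{in }L^1(\Omega).
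\]
Applying \eqref{eq:ergodic} to $MN$, $M$ and $N$, we conclude that $\E|\Gamma_\eps-v|\to0$.

Finally, let $\chi_\eps(\theta)=\E[e^{i\theta F_\eps}]$. By \eqref{eq:HS} and the chain rule,
\[
\chi_\eps'(\theta)=i\,\E[F_\eps e^{i\theta F_\eps}]=-\theta\,\E[\Gamma_\eps e^{i\theta F_\eps}].
\]
Thus $|\chi_\eps'(\theta)+v\theta\chi_\eps(\theta)|\le|\theta|\,\E|\Gamma_\eps-v|$. Integrating with the factor $e^{v\theta^2/2}$ yields $|\chi_\eps(\theta)-e^{-v\theta^2/2}|\le\frac{\theta^2}2\,\E|\Gamma_\eps-v|$, which tends to zero.
\end{proof}

\section{Deterministic preliminaries}\label{app:det}

By a solution we mean a function that is continuous for $t\ge0$, solves $\partial_tu=\Delta u-\lambda u^3$ classically for $t>0$, and grows at most exponentially in $x$, locally uniformly in $t$. Here $\lambda\ge0$.

Let $\beta=B-B_0$. The difference $w=v-u$ of two solutions solves $\partial_tw=\Delta w-Vw$ with $V=\lambda(u^2+uv+v^2)\ge0$. We therefore have the Feynman--Kac formula
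\begin{equation}\label{eq:FK}
w(t,x)=\EB\Big[w(0,x+\beta_t)\exp\Big(-\int_0^tV(t-s,x+\beta_s)\dd s\Big)\Big].
\end{equation}
Indeed, the local martingale produced by It\^o's formula is dominated by the integrable variable $C\exp(C\sup_{s\le t}|\beta_s|)$. In particular, ordered data give ordered solutions, and
\begin{equation}\label{eq:contraction}
|v(t)-u(t)|\le p_t*|v(0)-u(0)|.
\end{equation}

\begin{lemma}\label{lem:wp}
Every continuous $u_0$ of polynomial growth is the initial value of a unique solution $u$. It depends measurably on $u_0$ and satisfies $|u(t)|\le p_t*|u_0|$ and \eqref{eq:cdi}.
\end{lemma}

\begin{proof}
Uniqueness and the first bound follow from \eqref{eq:contraction}. Let $u^n_0$ be $u_0$ truncated at $\pm n$. For these bounded data, Picard iteration gives a local solution $u^n$. Comparison with the spatially constant solutions $\pm n(1+2\lambda n^2t)^{-1/2}$ shows that $u^n$ is global and satisfies \eqref{eq:cdi}. Since $|u_0^n-u_0|\le u_0^2/n$, the bound \eqref{eq:contraction} shows that $u^n$ converges locally uniformly on $[0,\infty)\times\R^d$. The limit inherits measurability and both bounds, and it is a solution by interior parabolic regularity.
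\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
Lemma~\ref{lem:wp} gives \eqref{eq:cdi}, and shows that $F$ is square integrable. Since $F$ is odd in $\xi$, it is centered.

Integrate \eqref{eq:FK} against $\phi(x)$ and substitute $z=x+\beta_t$. As $(\beta_{t-s}-\beta_t)_{s\le t}$ has the law of $(\beta_s)_{s\le t}$, we get
\[
\ip{w(t)}{\phi}=\int w(0,z)\,\EB\Big[\phi(z+\beta_t)\exp\Big(-\int_0^tV(s,z+\beta_s)\dd s\Big)\Big]\dd z.
\]
Now let $u$ and $v$ correspond to the noises $\xi$ and $\xi+ah$, and write $V_a$ for $V$. Then $w(0,z)=a\int\rho(z-y)h(y)\dd y$, and $y+B_0$ has density $\rho(\cdot-y)$. Hence
\[
\frac{F(\xi+ah)-F(\xi)}a=\int h(y)\,\EB\Big[\phi(y+B_t)\exp\Big(-\int_0^tV_a(s,y+B_s)\dd s\Big)\Big]\dd y.
\]
By \eqref{eq:contraction}, $|v-u|\le|a|\,\|h\|_{L^\infty}$, so $V_a\to3\lambda u^2$ locally uniformly as $a\to0$. By dominated convergence, the quotient tends to $\ip{G}{h}$, where $G(y)$ is the right side of \eqref{eq:D}. This holds at every $\xi\in\Omega$, and $\|G\|\le\EB\|\phi(\cdot+B_t)\|=\|\phi\|$. Lemma~\ref{lem:gateaux} completes the proof.
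\end{proof}

\end{document}
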